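\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\algt}{\mathfrak t}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}

\title[Cohomology and holonomy of GKM actions]{Cohomology rings and holonomy of GKM actions with non-isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act in Hamiltonian fashion on a compact connected symplectic manifold $M$, with pairwise independent normal weights along each component of $M^T$. Guillemin and Holm showed that these components are copies of one manifold $F$, expressed $H_T^*(M;\C)$ as the tensor product of $H^*(F;\C)$ with the cohomology of a graph, and asked whether $M$ fibers over $F$ when a certain holonomy vanishes. We compute the ring $H_T^*(M;\Lambda)$ for every commutative ring $\Lambda$, with no assumption on torsion or on isotropy groups. The holonomy always acts trivially on cohomology. The ring can nevertheless differ from the tensor product, and we determine exactly when it does. We also answer the question: if the action preserves a K\"ahler structure, then the holonomy always vanishes and $M$ always fibers over $F$, while in the symplectic category the answer is negative.
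\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $M$ be a compact connected symplectic manifold on which an $n$-torus $T$ acts with moment map $\Phi:M\to\algt^*$. Throughout, the action is a \emph{GKM action with non-isolated fixed points} in the sense of Guillemin and Holm \cite{GH}: the weights of the normal bundle of each component of $M^T$, listed with multiplicity, are pairwise linearly independent. The components are allowed to be points.

Such an action has a connected graph $\Gamma$, whose vertices $p\in V$ index the components $F_p$ of $M^T$. The normal bundle of $F_p$ is a sum of equivariant line bundles $L_e$, one for each oriented edge $e$ with initial vertex $i(e)=p$. We write $\alpha_e$ for the weight of $L_e$ and $c_e$ for its ordinary Chern class. Each edge also determines an isotopy class of diffeomorphisms $h_e:F_{i(e)}\to F_{t(e)}$, where $t(e)$ is the terminal vertex. Composing these along a path $\gamma$ gives a diffeomorphism $h_\gamma$. If $o$ is a base vertex and $F=F_o$, the loops at $o$ define the \emph{holonomy}
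\[
\Theta:\pi_1(\Gamma,o)\to\pi_0\operatorname{Diff}(F).
\]
The main theorem of \cite{GH} is the formula
\begin{equation}\label{eq:GH}
H_T^*(M;\C)\simeq H(\Gamma,\alpha)\otimes H^*(F;\C).
\end{equation}
Here $H(\Gamma,\alpha)$ is the ring of maps $f:V\to S(\algt^*)$ such that $\alpha_e$ divides $f_{i(e)}-f_{t(e)}$ for all $e$. When $F$ is a point, this is the theorem of Goresky, Kottwitz and MacPherson \cite{GKM}.

We will see that \eqref{eq:GH} is true additively, but not always multiplicatively. Our main result computes the ring, and does so for arbitrary coefficients. Let $MU_T^*(Y)=MU^*(ET\times_TY)$ be Borel equivariant complex cobordism, and let $\eps_e\in MU_T^2(F_{i(e)})$ be the Euler class of $L_e$.

\begin{theorem}\label{th:main}
Let $\Lambda$ be any commutative ring.
\begin{enumerate}
\item The holonomy acts trivially on $MU^*(F)$ and on $H^*(F;\Lambda)$. Thus the maps $h_\gamma$ identify the cohomology of each $F_p$ canonically with that of $F$.
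\item Restriction to $M^T$ identifies $MU_T^*(M)$ with the ring
\[
MU(\Gamma)=\{f:V\to MU_T^*(F)\ ;\ f_{i(e)}-f_{t(e)}\in\eps_e\,MU_T^*(F)\text{ for all }e\}.
\]
\item There is a canonical homomorphism of $H^*(BT;\Lambda)$-algebras
\[
\rho^*:H_T^*(F;\Lambda)\to H_T^*(M;\Lambda)
\]
whose composite with restriction to any $F_p$ is the identity. It makes $H_T^*(M;\Lambda)$ a free module of rank $\#V$, and it induces isomorphisms of graded rings
\begin{align}
H_T^*(M;\Lambda)&\simeq H_T^*(F;\Lambda)\otimes_{MU_T^*(F)}MU(\Gamma),\label{eq:main}\\
H^*(M;\Lambda)&\simeq H^*(F;\Lambda)\otimes_{MU_T^*(F)}MU(\Gamma).\label{eq:main2}
\end{align}
\item Let $\Lambda$ be a field over which the weights at each vertex remain non-zero and pairwise independent, for instance a field of characteristic zero. Put $R=H_T^*(F;\Lambda)$. Then restriction to $M^T$ gives
\begin{equation}\label{eq:field}
H_T^*(M;\Lambda)\simeq\{f:V\to R\ ;\ f_{i(e)}-f_{t(e)}\in(\alpha_e+c_e)R\text{ for all }e\}.
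\end{equation}
\end{enumerate}
\end{theorem}

The Chern classes in \eqref{eq:field} do not appear in \eqref{eq:GH}. The next theorem says when they can be dropped.

\begin{theorem}\label{th:tensor}
Take complex coefficients. The two sides of \eqref{eq:GH} are always isomorphic as graded $H_T^*(F)$-modules. They are isomorphic as graded rings if and only if there is a linear map $\lambda:\algt^*\to H^2(F)$ with $c_e=\lambda(\alpha_e)$ for all $e$. They are isomorphic as graded $S(\algt^*)$-algebras if and only if every $c_e$ is zero.
\end{theorem}

In \S\ref{se:examples} we give a $\C P^3$-bundle over $\C P^1$ for which no such $\lambda$ exists.

Part (c) of Theorem \ref{th:main} is what one would get from the Leray--Hirsch theorem if $M$ were a bundle over $F$. Call $M$ a \emph{twisted product} if there is a $T$-invariant submersion $\pi:M\to F$, with symplectic fibers, which restricts to a diffeomorphism on each $F_p$. By Ehresmann's theorem, $\pi$ is then a bundle of $T$-manifolds, and its fibers are GKM manifolds with isolated fixed points and graph $(\Gamma,\alpha)$. In \cite[\S7]{GH} it is asked whether vanishing of the holonomy, or of its holomorphic refinement in the K\"ahler case, forces $M$ to be such a bundle. We answer both questions.

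\begin{theorem}\label{th:bundle}
The holonomy is trivial, and $M$ is a twisted product, in each of the following cases.
\begin{enumerate}
\item $M$ is K\"ahler and $T$ acts holomorphically. In this case $\pi$ can be taken holomorphic, and the holonomy is trivial even in the group of biholomorphisms of $F$.
\item The weights at some vertex are linearly independent.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:counter}
For every $n\geq2$ there is an action of the $n$-torus with $\dim M=2n+4$, $F=\C P^1$ and trivial holonomy, such that any $n$ of the $n+1$ weights at a vertex are linearly independent, but no continuous $T$-invariant map retracts $M$ onto a component of $M^T$. For $n=2$ there is no continuous retraction at all.
\end{theorem}

Thus no independence condition weaker than (b) can take its place. Dimension eight is also the least possible: if $\dim M\leq6$, then either $F$ is a point or (b) holds.

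The earlier result closest to Theorem \ref{th:main} is due to Harada, Henriques and Holm \cite{HHH}. For any cohomology theory in which the Euler classes are pairwise coprime non-zero-divisors, they describe the equivariant cohomology by congruences along the edges. Their description keeps the maps $h_e$, and hence the holonomy, as part of the data. For isolated fixed points they also verify coprimality in cobordism and pass to other theories by a tensor product, an idea which we borrow. Zoller \cite{Zo} recovers integral cohomology from the one-skeleton for arbitrary isotropy groups, under torsion-freeness hypotheses. Bai and Pomerleano \cite{BP} prove integral equivariant formality for all Hamiltonian torus actions, and a GKM theorem in Morava $K$-theory for isolated fixed points. What Theorem \ref{th:main} adds is that $F$ may have arbitrary torsion, that the maps $h_e$ drop out, and that the ring homomorphism $\rho^*$ exists. The bundle used for $n=2$ in Theorem \ref{th:counter}, and its detection by the cube of the Hopf class, are essentially those which Goertsches, Konstantis and Zoller \cite{GKZ} used to show that GKM manifolds with isolated fixed points are not rigid.

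The article is arranged as follows. In \S\ref{se:graph} we recall the Morse theory that we need, and in \S\ref{se:euler} we prove a regularity property of Euler classes in cobordism. Theorem \ref{th:main} is proved in \S\ref{se:gkm}, Theorem \ref{th:tensor} in \S\ref{se:tensor}, and Theorem \ref{th:bundle} in \S\ref{se:holonomy}. The examples, including those of Theorem \ref{th:counter}, are in \S\ref{se:examples}. References to \cite{GH} follow its arXiv version.

\section{The graph and the fixed points}\label{se:graph}

We use the following facts from \cite[\S3]{GH}. Let $e$ be an edge from $p$ to $q$, and let $W_e$ be the component containing $F_p$ of the fixed set of the identity component of $\ker\alpha_e$. Then $W_e^T=F_p\sqcup F_q$, and the moment map fibers the manifold with boundary $W_e/T$ over a segment. A trivialization of this fibration defines $h_e$. It also identifies $W_e$ equivariantly with $\PP(L_e\oplus\C)$, with $F_p$ as the zero section and $F_q$ as the section at infinity. For the reversed edge we take $h_{\bar e}=h_e^{-1}$.

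Fix $\xi\in\algt$ on which no $\alpha_e$ vanishes. Then $\phi=\Phi^\xi$ is a Morse--Bott function with critical set $M^T$. Let $\D_p$ be the set of \emph{descending} edges at $p$, that is, edges from $p$ to a vertex $q$ with $\phi(q)<\phi(p)$. The negative normal bundle of $F_p$ is $\bigoplus_{e\in\D_p}L_e$. By \cite{At}, $\D_p$ is empty for only one vertex, the minimum. The choice of base vertex is immaterial, and we take $o$ to be this one. We order the vertices so that $\phi$ is non-decreasing.

Let $E$ be an $MU$-module spectrum, for example $MU$ itself or the spectrum of ordinary cohomology. Write $N_p=E_T^*(F_p)$, and write $f_p\in N_p$ for the restriction of a class $f\in E_T^*(M)$.

\begin{lemma}\label{le:edge}
For every $f\in E_T^*(M)$ and every edge $e$ from $p$ to $q$,
\begin{equation}\label{eq:edge}
f_p-h_e^*f_q\in\eps_eN_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $r:W_e\to F_q$ be the bundle projection, so that $r|_{F_p}=h_e$. The class $f|_{W_e}-r^*f_q$ vanishes on $F_q$. It therefore comes from $W_e/F_q$, the Thom space of $L_e$, and its restriction to $F_p$ is a multiple of $\eps_e$.
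\end{proof}

Say that $E$ is \emph{regular} if, for every vertex $p$ and all distinct edges $e,e'$ at $p$, multiplication by $\eps_e$ is injective on $N_p$ and multiplication by $\eps_{e'}$ is injective on $N_p/\eps_eN_p$. (If there is only one edge at $p$, we impose just the first condition.) The next lemma is the standard argument of \cite{TW} and \cite[Theorems 2.3 and 3.1]{HHH}.

\begin{lemma}\label{le:morse}
Suppose that $E$ is regular.
\begin{enumerate}
\item Restriction from $E_T^*(M)$ to $M^T$ is injective, and restriction to any regular sublevel set of $\phi$ is surjective.
\item If $g\in N_p$ is divisible by $\eps_e$ for each $e\in\D_p$, there is a class $f\in E_T^*(M)$ with $f_p=g$ and with $f_q=0$ for all $q$ preceding $p$.
\item Every family $(f_p)$ satisfying \eqref{eq:edge} comes from $E_T^*(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a critical value $c$ and small $\delta>0$, put $M^\pm=\{\phi\leq c\pm\delta\}$. Morse theory and the Thom isomorphism give, up to shifts in degree,
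\begin{equation}\label{eq:thom}
E_T^*(M^+,M^-)=\bigoplus_{\phi(p)=c}N_p.
\end{equation}
On the summand $N_p$, restriction to $F_p$ is multiplication by $\prod_{e\in\D_p}\eps_e$, which is injective. So the long exact sequence of the pair breaks into short exact sequences, and (a) follows by induction on $c$.

Let $\eps_1,\eps_2,\dots$ be the Euler classes of the edges in $\D_p$. If $g=\eps_1\cdots\eps_{j-1}g'$ lies in $\eps_jN_p$, then so does $g'$, by regularity. Hence the element $g$ in (b) is divisible by the whole product. It is therefore the restriction of a class in the summand $N_p$ of \eqref{eq:thom}, whose image in $E_T^*(M^+)$ extends to $M$ by (a).

For (c), the first non-zero entry of the family satisfies the hypothesis of (b). Subtract the class which (b) provides, and repeat.
\end{proof}

\section{Euler classes on the fixed point sets}\label{se:euler}

Integral cohomology need not be regular. We show that cobordism always is, even with coefficients in a finite complex. We call the elements of $E^*(Y)\subset E^*(Y\times BT)$ \emph{constant}.

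\begin{proposition}\label{pr:regular}
Let $Y$ and $K$ be finite CW complexes, with $T$ acting trivially on $Y$. Put $E=MU\wedge K_+$ and $N=E_T^*(Y)$. Let $\eps,\eps'\in MU_T^2(Y)$ be the Euler classes of equivariant line bundles with weights $\alpha,\alpha'$.
\begin{enumerate}
\item If $\alpha\neq0$, then $\eps$ is injective on $N$.
\item If $\alpha,\alpha'$ are linearly independent, then $\eps'$ is injective on $N/\eps N$.
\item If $\alpha,\alpha'$ are linearly independent, then the only constant element of $\eps N+\eps'N$ is zero.
\end{enumerate}
\end{proposition}

Let $[k](x)$ be the $k$-series of the formal group law of $MU$. For a prime $\ell$, let $v_j$ be the coefficient of $x^{\ell^j}$ in $[\ell](x)$, so that $v_0=\ell$. Put $I_{\ell,j}=(v_0,\dots,v_{j-1})$, with $I_{\ell,0}=0$. The ring $MU^*/I_{\ell,j}$ is an integral domain. In it $v_j\neq0$, and $[\ell](x)$ has leading term $v_jx^{\ell^j}$. Call an $MU^*$-module \emph{basic} if it is a shift of some $MU^*/I_{\ell,j}$ with $0\leq j<\infty$. We need two theorems.
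\begin{itemize}
\item The ring $MU_*$ is coherent, and the $MU$-homology of a finite spectrum is finitely presented \cite{CS}.
\item An $MU_*MU$-comodule which is finitely presented over $MU_*$ has a finite filtration with basic quotients \cite{La}.
\end{itemize}

If $P=MU^*/I_{\ell,j}$ and $k\geq1$, then over $P$ we have
\begin{equation}\label{eq:series}
[k](x)=ux^s+\text{higher terms},\qquad u\neq0.
\end{equation}
Indeed, $u=k$ if $j=0$, and $u$ is a unit times a power of $v_j$ if $j>0$. In both cases $P/uP$ has a finite, possibly empty, filtration with basic quotients.

\begin{proof}[Proof of Proposition \ref{pr:regular}]
Choose a basis $\chi_1,\dots,\chi_n$ of the weight lattice with $\alpha=k\chi_1$ and, for (b) and (c), $\alpha'=k'\chi_1+k''\chi_2$, where $k,k''\geq1$. If $x_i$ is the Euler class of $\chi_i$, then $N=E^*(Y)[[x_1,\dots,x_n]]$. All power series modules are taken in the graded sense.

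We first reduce to basic coefficients. Let $P_j$ be the kernel of the restriction from $E^*(Y)$ to the $(j-1)$-skeleton. By Spanier--Whitehead duality, this restriction is the map on $MU$-homology induced by a map of finite spectra. So each $P_j/P_{j+1}$ is a finitely presented comodule, and we can refine the filtration $(P_j)$ to a finite one with basic quotients. The Euler class of a non-equivariant line bundle on $Y$ vanishes on the $0$-skeleton, so it multiplies $P_j$ into $P_{j+1}$. Consequently $N$ has a finite filtration, preserved by $\eps$ and $\eps'$, whose quotients are $P[[x_1,\dots,x_n]]$ with $P$ basic. On these quotients the two classes act by
\[
\eps=[k](x_1),\qquad \eps'=[k'](x_1)+_{MU}[k''](x_2).
\]
Properties (a) and (b) pass to extensions by the snake lemma, which also shows that a short exact sequence of modules with these properties stays exact modulo $(\eps,\eps')$. Property (c) says that the coefficient module injects into the quotient by $(\eps,\eps')$, so it passes to extensions too. We may thus assume that $N=P[[x_1,\dots,x_n]]$ with $P=MU^*/I_{\ell,j}$.

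Now (a) holds because $N$ is a domain, and (c) holds because $\eps$ and $\eps'$ have no constant term. For (b), put $A=P[[x_2,\dots,x_n]]$ and expand in powers of $x_1$:
\[
\eps=ux_1^s+\cdots,\qquad \eps'=b+\cdots,\qquad b=[k''](x_2).
\]
The element $b$ is injective on $A/uA=(P/uP)[[x_2,\dots,x_n]]$, by (a) applied to the basic quotients of $P/uP$. Suppose that $\eps'g=\eps g'$, and that $g$ has leading term $g_mx_1^m$. Since $A$ is a domain, comparison of leading terms gives $m\geq s$ and $bg_m\in uA$. Hence $g_m=ua_m$ for some $a_m\in A$. The series $g-\eps a_mx_1^{m-s}$ satisfies the same hypothesis as $g$ and has higher order. Iterating, we obtain $g=\eps\sum_ma_mx_1^{m-s}$.
\end{proof}

\section{GKM theory}\label{se:gkm}

The idea of the proof of Theorem \ref{th:main} is to construct a retraction of $M$ onto $F$ after smashing with $MU$. Write $M_T=ET\times_TM$.

\begin{proof}[Proof of Theorem \ref{th:main}]
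There are four steps.

\medskip\noindent\textbf{Step One}: \emph{Let $E=MU\wedge K_+$ with $K$ finite. For each $a\in E^*(F)$ there is a unique $f\in E_T^*(M)$ such that $f_p=h_\gamma^*a$ for every vertex $p$ and every path $\gamma$ from $p$ to $o$.}

By Proposition \ref{pr:regular}, $E$ is regular, so Lemma \ref{le:morse} applies and gives uniqueness. Since $\D_o$ is empty, it also gives a class $f$ with $f_o=a$. We correct $f$ one vertex at a time. Suppose that $f_q$ is constant for all $q$ preceding $p$. For $e\in\D_p$, the class $a_e=h_e^*f_{t(e)}$ is constant, and $f_p-a_e\in\eps_eN_p$ by Lemma \ref{le:edge}. So for distinct $e,e'\in\D_p$,
\[
a_e-a_{e'}\in\eps_eN_p+\eps_{e'}N_p .
\]
By Proposition \ref{pr:regular}(c), all the $a_e$ are equal to one class $a_p$. Then $f_p-a_p$ is divisible by $\eps_e$ for each $e\in\D_p$. By Lemma \ref{le:morse}(b), we can arrange that $f_p=a_p$ without changing $f$ at the earlier vertices. At the end of this process $f_{i(e)}=h_e^*f_{t(e)}$ for every descending edge, and hence for every edge. This proves the claim.

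\medskip\noindent\textbf{Step Two}: \emph{Construction of $\rho^*$.}

Apply Step One with $K=F$ to the class $\iota:F_+\to MU\wedge F_+$ given by the unit of $MU$. The result is a stable map
\[
\rho:(M_T)_+\to MU\wedge F_+
\]
which restricts on $F_p$ to $h_\gamma^*\iota$. Let $\Delta$ be the diagonal of $F$, and let $\mathrm{pr}$ be the map from $F$ to a point. Then
\begin{equation}\label{eq:coalg}
\rho\cdot\rho=\Delta_*\rho\ \in(MU\wedge(F\times F)_+)^0_T(M),\qquad \mathrm{pr}_*\rho=1\ \in MU_T^0(M).
\end{equation}
Indeed, these identities hold on every $F_p$, and restriction to $M^T$ is injective for $K=F\times F$ and for $K$ a point.

Now let $E$ be either $MU$ or $H\Lambda$, and let $\theta:MU\to E$ be the identity or the Thom homomorphism. For $a\in E^k(F\times BT)$, define $\rho^*a\in E_T^k(M)$ to be the composite
\[
(M_T)_+\to(M_T\times BT)_+\xrightarrow{\rho\wedge1}MU\wedge(F\times BT)_+\xrightarrow{\theta\wedge a}E\wedge\Sigma^kE\to\Sigma^kE,
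\]
where the first map is the graph of the projection $M_T\to BT$. Since $E$ is homotopy commutative and $\theta$ is a ring map, the first identity in \eqref{eq:coalg} shows that $\rho^*$ is multiplicative. The second shows that it is unital and $E^*(BT)$-linear. By construction $\rho^*$ commutes with $\theta$, and
\begin{equation}\label{eq:restrict}
(\rho^*a)_p=h_\gamma^*a
\end{equation}
for every path $\gamma$ from $p$ to $o$. The left side does not depend on $\gamma$, which proves (a). Part (b) follows from (a) and Lemmas \ref{le:edge} and \ref{le:morse}. Under the isomorphism in (b), $\rho^*$ becomes the inclusion of $MU_T^*(F)$ in $MU(\Gamma)$ as the maps which take the same value at all vertices.

\medskip\noindent\textbf{Step Three}: \emph{A basis.}

Let $p$ be a vertex and $c=\phi(p)$. The Thom class of the negative normal bundle of $F_p$ lies in $MU_T^*(M^+,M^-)$. By Lemma \ref{le:morse}(a), its image in $MU_T^*(M^+)$ extends to a class $\tau_p\in MU_T^*(M)$, of degree $2\#\D_p$.

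For $E=MU$ or $H\Lambda$, we claim that the classes $\theta\tau_p$ with $\phi(p)\leq c$ restrict to a basis of $E_T^*(M^+)$ over $E_T^*(F)$, acting through $\rho^*$. Assume the corresponding statement for $M^-$. Its basis extends to $M^+$, so $E_T^*(M^+)\to E_T^*(M^-)$ is onto, and the kernel of this map is \eqref{eq:thom}. By \eqref{eq:restrict}, the summand $N_p$ of the kernel is free of rank one over $E_T^*(F)$, generated by the Thom class. This proves the claim by induction. No regularity is needed for this induction.

It follows that the ring homomorphism
\[
\rho^*\otimes\theta:H_T^*(F;\Lambda)\otimes_{MU_T^*(F)}MU_T^*(M)\to H_T^*(M;\Lambda)
\]
takes a basis to a basis. This is \eqref{eq:main}. Restricting $\rho$ and the $\tau_p$ along $M\to M_T$, and running the same induction in non-equivariant cohomology, gives \eqref{eq:main2}.

\medskip\noindent\textbf{Step Four}: \emph{Field coefficients.}

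In ordinary cohomology the Euler class of $L_e$ is $\alpha_e+c_e$. Filter $H_T^*(F_p;\Lambda)$ by the degree in $H^*(F_p;\Lambda)$. The quotients are free modules over a polynomial ring, on which $\alpha_e+c_e$ acts as $\alpha_e$. Two independent linear forms are a regular sequence, so $H\Lambda$ is regular under the hypothesis of (d). Part (d) now follows from (a) and Lemmas \ref{le:edge} and \ref{le:morse}.
\end{proof}

\section{The tensor product formula}\label{se:tensor}

In this section all coefficients are complex, and $\algt^*$ is complexified. Put $S=S(\algt^*)$ and $R=H^*(F)\otimes S$, and write $\eps_e$ for $\alpha_e+c_e$. Let $A$ be the ring \eqref{eq:field}, and let $A_0=H(\Gamma,\alpha)\otimes H^*(F)$. Thus $A_0$ is given by \eqref{eq:field} with every $c_e$ replaced by zero.

The discrepancy with \cite{GH} arises in Step One of the proof there, which asserts that a class on $\PP(L\oplus\C)$ has equal restrictions to the two fixed sections. In fact the class dual to the zero section restricts to $c_1(L)$ on that section and to zero on the other.

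\begin{proof}[Proof of Theorem \ref{th:tensor}]
Let $\mathfrak n=H^{>0}(F)\otimes S$. Reducing the basis element $\theta\tau_p$ of $A$ modulo $\mathfrak n$ gives an element of $H(\Gamma,\alpha)$ which vanishes at the vertices preceding $p$ and equals $\prod_{e\in\D_p}\alpha_e$ at $p$. The first non-zero value of any element of $H(\Gamma,\alpha)$ is divisible by the corresponding product, so these reductions are an $S$-basis of $H(\Gamma,\alpha)$. Thus $A$ and $A_0$ are free $R$-modules with generators in the same degrees.

If $c_e=\lambda(\alpha_e)$ for all $e$, then the $H^*(F)$-algebra automorphism of $R$ given on $\algt^*$ by $\zeta\mapsto\zeta+\lambda(\zeta)$ carries $A_0$ onto $A$. If all $c_e$ vanish, then $A_0=A$.

For the converse, we first recover the vertices from the ring. Let $B$ be $A$ or $A_0$, and put
\[
\mathfrak p_p=\{f\in B\ ;\ f_p\in\mathfrak n\},\qquad \mathfrak q_p=\{f\in B\ ;\ f_p=0\}.
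\]
Then $B/\mathfrak p_p=S$ and $B/\mathfrak q_p=R$, and $\bigcap_p\mathfrak p_p$ is nilpotent. The ring $B$ contains an element supported at $p$ and not in $\mathfrak p_p$: its value at $p$ is the product of the linear factors attached to the edges at $p$. Hence the $\mathfrak p_p$ are distinct, and they are exactly the minimal prime ideals of $B$. Moreover, elements of $R-\mathfrak n$ are not zero divisors, so $\mathfrak q_p$ is the set of elements annihilated by some element outside $\mathfrak p_p$.

A graded ring isomorphism $\Psi:A_0\to A$ therefore determines a permutation $s$ of $V$ and graded automorphisms $\psi_p$ of $R$ with
\[
(\Psi g)_p=\psi_p(g_{s(p)}).
\]
Since $\psi_p$ preserves the nilradical $\mathfrak n$, the space $C_p=\psi_p(\algt^*)$ is a complement to $H^2(F)$ in $R^2=\algt^*\oplus H^2(F)$.

Let $e$ be an edge from $p$ to $q$. The restrictions of the equivariant symplectic class to $F_p$ and $F_q$ differ by a non-zero scalar multiple of $\eps_e$, because $\Phi(F_p)\neq\Phi(F_q)$. Hence
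\[
\{f_p\ ;\ f\in A,\ f_q=0\}=\eps_eR.
\]
This ideal is the image under $\psi_p$ of $\{g_{s(p)}\ ;\ g\in A_0,\ g_{s(q)}=0\}$. The latter has the form $I\otimes H^*(F)$ for a proper homogeneous ideal $I\subset S$, so its degree two part lies in $\algt^*$. We conclude that $\eps_e\in C_p$.

For $\zeta\in\algt^*\subset A_0$, the edge condition on $\Psi\zeta$ gives $\psi_p(\zeta)-\psi_q(\zeta)\in\C\eps_e\subset C_p$. So $C_q=C_p$. Since $\Gamma$ is connected, all the $C_p$ equal one subspace, the graph of a linear map $\lambda:\algt^*\to H^2(F)$. This graph contains every $\alpha_e+c_e$, that is, $c_e=\lambda(\alpha_e)$. Finally, if $\Psi$ is $S$-linear, then $C_p=\algt^*$ and $\lambda=0$.
\end{proof}

\section{Holonomy and twisted products}\label{se:holonomy}

\subsection{The K\"ahler case}

The action extends to a holomorphic action of the complex torus $T_\C$, and the downward gradient flow $\varphi_t$ of $\phi$ is a one-parameter subgroup of $T_\C$. There is then a canonical holomorphic choice of $h_e$, which sends one fixed point of each orbit closure in $W_e$ to the other \cite[\S7]{GH}.

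\begin{proof}[Proof of Theorem \ref{th:bundle}(a)]
Near a point $x\in F_p$, choose holomorphic coordinates $(w,z^+,z^-)$ on a product of balls centered at $x$, in which $T$ acts linearly and diagonally. Here $w$ parametrizes $F_p$, the coordinates $z^-$ correspond to the descending edges, and $z^+$ to the other edges. The vector fields generating $T_\C$ are linear in this chart. As $t$ increases, $\varphi_t$ fixes $w$, contracts $z^+$ and expands $z^-$.

Let $U_0$ be the dense open set of points which flow down to $F$, and let $\pi_0=\lim_{t\to\infty}\varphi_t:U_0\to F$. This is the Bia{\l}ynicki-Birula retraction \cite{BB}. It is $T_\C$-invariant, and it is holomorphic because near $F$ it is $(w,z^+)\mapsto w$. Since $U_0$ is dense, there is a largest open set $U\supset U_0$ to which $\pi_0$ extends as a holomorphic map $\pi:U\to F$. Both $U$ and $\pi$ are $T_\C$-invariant. We will show that $U=M$.

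Suppose not, and let $x$ minimize $\phi$ on the compact invariant set $M-U$. Then $x$ is fixed by the flow, so $x\in F_p$ for some $p\neq o$. Take coordinates at $x$ as above, with $z^-=(z_1,\dots,z_k)$. The points $(0,0,z^-)$ with $z^-\neq0$ lie below $x$, so they belong to $U$.

We claim that $\pi$ is constant on these points. The weights $\alpha_1,\dots,\alpha_k$ of $z^-$ lie in an open half-space and are pairwise independent. So an extremal ray of the cone that they span contains exactly one of them, say $\alpha_1$. Choose $\zeta\in\algt$ with $\alpha_1(\zeta)=0$ and $\alpha_j(\zeta)>0$ for $j>1$. One of the flows generated by $\pm\sqrt{-1}\,\zeta$ fixes $z_1$ and contracts $z_2,\dots,z_k$. For $z_1\neq0$, invariance and continuity give
\[
\pi(0,0,z^-)=\pi\bigl(0,0,(z_1,0,\dots,0)\bigr).
\]
The points on the right lie in a single $T_\C$-orbit. So $\pi$ takes a single value $y$ where $z_1\neq0$, and hence, by continuity, wherever $z^-\neq0$.

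Let $B$ be a ball around $y$ whose closure lies in a coordinate chart of $F$. Fix a small $\delta>0$. The sphere $\{w=0,\ z^+=0,\ |z^-|=\delta\}$ is compact, so for some $\delta'>0$ the set
\[
\{|w|<\delta',\ |z^+|<\delta',\ |z^-|=\delta\}
\]
lies in $U$ and is mapped into $B$. The flow carries every point with $|w|,|z^+|<\delta'$ and $0<|z^-|<\delta$ into this set. Thus, near $x$, the map $\pi$ is defined and bounded off the submanifold $\{z^-=0\}$. By Riemann's extension theorem it extends across this submanifold. Hence $x\in U$, a contradiction.

We now have an invariant holomorphic retraction $\pi:M\to F$. It is constant on orbit closures, so $\pi|_{F_{i(e)}}=\pi\circ h_e$ for every edge $e$. Therefore $\pi|_{F_p}=h_\gamma$ for every path $\gamma$ from $p$ to $o$. This shows that the holomorphic holonomy is trivial, and that $\pi$ restricts to a biholomorphism on each $F_p$. The critical set of $\pi$ is closed and invariant under the flow, and it misses $M^T$. It is therefore empty. The fibers of $\pi$ are complex submanifolds, and hence symplectic.
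\end{proof}

\subsection{Independent weights}

\begin{proof}[Proof of Theorem \ref{th:bundle}(b)]
We may assume that the action is effective. The weights at each vertex then generate the weight lattice. Since $\Gamma$ is regular and the weights at one vertex are independent, the weights at every vertex form a basis of this lattice.

Let $H$ be the stabilizer of a point of $M$. The component of $M^H$ through that point meets $M^T$. Looking near a point of the intersection, we see that $H$ is a torus, of dimension $k$ say, which acts in the standard way on the normal space $\C^k$ of that component. By the local normal form theorem, a neighborhood of the orbit is equivariantly symplectomorphic to an open subset of
\[
T^{n-k}\times\R^{n-k}\times\C^k\times\C^m,\qquad 2m=\dim F.
\]
In coordinates $(t,y,z,w)$, the moment map is $(y,|z_1|^2,\dots,|z_k|^2)$, up to an affine isomorphism. Moreover, $\Phi$ is an open map onto a convex polytope $P$ and has connected fibers. See \cite{Sj} for these facts.

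So $M/T$ is a manifold with corners, and the proper map $M/T\to P$ is locally the projection of a product. Patch the local product connections by a partition of unity. Parallel transport along straight segments to the vertex $\Phi(F)$ gives a smooth map $M/T\to F$ which is a diffeomorphism on each fiber. Let $\pi$ be its composite with $M\to M/T$.

The $F_p$ are the fibers over the vertices of $P$, and the $h_e$ are given by parallel transport along the edges of $P$. Since $P$ is contractible, the holonomy is trivial. In the local model, $\pi$ is a function of $(y,|z_j|^2,w)$ whose $w$-derivative is invertible. Hence $\pi$ is a submersion, and its fibers are graphs $w=w(y,|z_j|^2)$. At $z=0$, the symplectic form on such a graph is the standard form in $(t,y,z)$ plus a form involving only the $dy_j$. This is non-degenerate. Every point has $z=0$ in the model of its own orbit, so the fibers are symplectic.
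\end{proof}

\begin{corollary}\label{co:three}
If any three weights at a vertex are linearly independent, then the holonomy is trivial.
\end{corollary}

\begin{proof}
The subgraph spanned by the vertices preceding $p$ is connected. Assume inductively that its loops have trivial holonomy. Given distinct $e,e'\in\D_p$, let $Z$ be the component containing $F_p$ of the fixed set of the identity component of $\ker\alpha_e\cap\ker\alpha_{e'}$. The only normal weights of $F_p$ in $Z$ are $\alpha_e$ and $\alpha_{e'}$, so Theorem \ref{th:bundle}(b) applies to $Z$. The graph of $Z$ is a polygon whose highest vertex is $p$. Hence the path $\bar e e'$ has the same holonomy as a path through earlier vertices, and adjoining $p$ creates no holonomy.
\end{proof}

\section{Examples}\label{se:examples}

Let $n\geq2$, let $T$ be the diagonal torus of $SU(n+1)$, and let $\beta_0,\dots,\beta_n$ be its weights on $\C^{n+1}$. Put
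\[
X=\PP(\C^{n+1}\oplus\C)=\C P^{n+1}.
\]
The weights at the last coordinate point are $\beta_0,\dots,\beta_n$. At the $i$th coordinate point they are $-\beta_i$ and $\beta_j-\beta_i$ for $j\neq i$. In each case the only linear relation involves all $n+1$ weights, so any $n$ of them are independent. The action is free where no coordinate vanishes.

\subsection{A ring which is not a tensor product}

Take $n=2$, and let $M$ be the projectivization of $\mathcal O^{\oplus3}\oplus\mathcal O(1)$ over $\C P^1$, with $T\subset SU(3)$ acting on the first summand. This is a bundle with fiber $X$. Along the fixed component $\PP(\mathcal O(1))$, the three normal line bundles have degree $-1$, while their weights add up to zero. So no linear map takes $\alpha_e$ to $c_e$. By Theorem \ref{th:tensor}, the two sides of \eqref{eq:GH} are not isomorphic as graded rings.

\subsection{Actions which are not twisted products}

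We use two theorems. Karshon and Tolman \cite{KT} proved that the orbit space of an effective Hamiltonian $T^n$-action on a compact connected $(2n+2)$-manifold is homeomorphic to $S^{n+2}$, provided that any $n$ of the weights at each fixed point are independent. Also, $\pi_j(S^3)\neq0$ for every $j\geq3$; see \cite{IMW}.

\begin{proof}[Proof of Theorem \ref{th:counter}]
Choose a small $(n+2)$-disc in the free part of $X/T$. Collapsing its complement gives a smooth invariant map
\[
g:X\to X/T\to S^{n+2},
\]
which is constant outside a tube around a free orbit, and which has that orbit as the preimage of a regular value. The map $X/T\to S^{n+2}$ has degree $\pm1$, so it is a homotopy equivalence by \cite{KT}.

Let $\mathcal E\subset S^{n+2}\times\C^N$ be a smooth rank two bundle whose clutching class $\kappa\in\pi_{n+1}(SU(2))$ is non-zero. For $n=2$, take the quaternionic Hopf bundle. Put
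\[
M=\{(x,l)\in X\times\C P^{N-1}\ ;\ l\subset\mathcal E_{g(x)}\}=\PP(g^*\mathcal E),
\]
with $T$ acting on the first factor. The Fubini--Study form $\omega_{FS}$ is non-degenerate on the fibers of $M\to X$. So, by Thurston's argument \cite{Th}, $\omega_X+\delta\omega_{FS}$ is symplectic on $M$ for small $\delta>0$. The pullback of the moment map of $X$ is a moment map for this form.

Outside the tube, $M$ agrees with $X\times\C P^1$ as a Hamiltonian $T$-space. This region contains all the $W_e$. Hence the fixed components are fibers $\C P^1$, the weights are those of $X$, and the holonomy is trivial.

On the other hand, $M/T$ is a $\C P^1$-bundle over the sphere $X/T$. The boundary map $\pi_{n+2}(X/T)\to\pi_{n+1}(\C P^1)$ sends a generator to the image of $\pm\kappa$ under the Hopf map $SU(2)\to\C P^1$. This image is non-zero, since $n+1\geq3$. So $F_p\to M/T$ is not injective on $\pi_{n+1}$, and $M$ has no invariant retraction onto $F_p$.

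Now let $n=2$. Let $H:S^7\to X=\C P^3$ be the Hopf map, and consider $[gH]\in\pi_7(S^4)$. We will show that this class is non-zero and has Hopf invariant zero.

Under the Pontryagin--Thom construction, $[gH]$ corresponds to a free orbit in $S^7\subset\C^4$ of the three-torus $S^1\times T$, with an invariant normal framing. The associated stable tangential framing differs from the Lie group framing by the representation $S^1\times T\to U(4)\subset SO(8)$. This representation has determinant $(s,t)\mapsto s^4$. Its restriction to each circle factor is therefore null-homotopic in $SO(8)$, and so is the pointwise product of these restrictions. Thus $[gH]$ is stably the class of the three-torus with its Lie framing. This is $\eta^3$, which is non-zero.

A torus orbit in $X$ is homotopic to a fixed point, so $g^*$ vanishes on $H^4(S^4;\Z)$. The map $g$ extends to a map $\C P^4\to S^4\cup_{gH}e^8$, which induces an isomorphism on $H^8$ and zero on $H^4$. Hence the Hopf invariant of $[gH]$ vanishes.

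It follows that $[gH]$ is not a multiple of the Hopf class in $\pi_7(S^4)$. But $\PP(\mathcal E)\to S^4$ is the twistor fibration $\C P^3\to S^4$, and the image of $\pi_7(\C P^3)$ consists of those multiples. So the boundary of $[gH]$ in $\pi_6(\C P^1)$ is non-zero. By naturality it is also the boundary of $[H]$ for the bundle $M\to X$. Thus $F_p\to M$ is not injective on $\pi_6$, and there is no continuous retraction of $M$ onto $F_p$.
\end{proof}

None of these manifolds is a bundle over $\C P^1$ with a fiberwise action and GKM fibers, for the fixed components of such a bundle would be sections. None admits a $T$-invariant K\"ahler structure either: $M$ is simply connected, so the action would be Hamiltonian for the K\"ahler form, and Theorem \ref{th:bundle}(a) would provide a retraction.

One question remains open. We have not decided whether $\Theta$ itself can be non-trivial. By Theorem \ref{th:bundle} and Corollary \ref{co:three}, an example would have to be non-K\"ahler and have three dependent weights at some vertex. By Theorem \ref{th:main}, its holonomy would be invisible in cobordism and in cohomology with any coefficients.

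\end{document}
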